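\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{st}[definition]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{On singular measures solving constant coefficient equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we ask which equations $P(D)\mu=0$ with real constant coefficients are solved by singular measures. For every operator in the plane, and for every quasi-homogeneous operator in $\R^d$, we show that all measure solutions are absolutely continuous if and only if $P(D)$ is hypoelliptic. In particular, the Airy and beam equations have singular solutions, although they have no flat ones. More generally, if the zeros of $P$ near the real space are not confined to finitely many slabs, then every solution is a weak-star limit of purely singular solutions, and the singular part of a solution can be placed in any compact set of positive volume. The construction is based on Kakeya sets.
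\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Introduction and Main Results}
A measure which solves a linear differential equation is often far more regular than an arbitrary one, and the first thing one would like to know about an equation is whether it has a singular solution at all. Let $P$ be a nonzero polynomial on $\C^d$, put $D=-i\nabla$, and consider
\begin{equation}\label{equation}
P(D)\mu=0
\end{equation}
in the sense of distributions. Here $\mu$ is a locally finite Radon measure on $\R^d$, with Lebesgue decomposition $\mu=f\,dx+\mu^s$. There are two classical reasons for the singular part $\mu^s$ to vanish: hypoellipticity and asymmetry of the spectrum.

Hypoellipticity is the property that all distributional solutions are smooth. By H\"ormander's theorem \cite[Section 11.1]{Hormander}, it holds if and only if the sets
\begin{equation*}
Z_C:=\{\zeta\in\C^d\colon P(\zeta)=0,\ |\Im\zeta|\leq C\},\qquad C>0,
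\end{equation*}
are all bounded.

Asymmetry is the mechanism of the F. and M. Riesz theorem. Its microlocal form, due to R. Brummelhuis \cite{Brummelhuis}, says that a measure is absolutely continuous if its wave front set contains no pair of antipodal covectors; see also \cite{BH,Roginskaya}. This mechanism is not available for real solutions. We call $P$ \emph{real} if $P(D)$ maps real functions to real functions.

In the opposite direction, the usual source of singular solutions is flat measures. If $P$ is homogeneous and vanishes at a real vector $\xi\neq0$, then the surface measure on $\xi^\perp$ solves \eqref{equation}. For homogeneous systems, the theorem of G. De Philippis and F. Rindler \cite{DPR} shows that flat measures account for all values taken by the polar of the singular part of a solution. The extent to which they also govern the dimension of solutions is the subject of \cite{RW,ARDPHR}, and D. Spector and D. Stolyarov \cite{SS} ask whether the extremal measures for a differential constraint may be fractal instead of flat. For related inequalities under anisotropic constraints, see \cite{Stolyarov}.

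Some of the simplest equations of physics escape all of these considerations. Take the Airy equation for long water waves and the equation of a vibrating beam,
\begin{equation}\label{models}
\partial_t\mu+\partial_x^3\mu=0,\qquad\qquad \partial_t^2\mu+\partial_x^4\mu=0.
\end{equation}
They are real and not hypoelliptic, and the theorem of \cite{DPR}, which sees only the principal part, puts no restriction on their solutions. On the other hand, they have no flat solutions, since dispersion immediately destroys a measure carried by a line (see Example \ref{airy}).

We show that the equations \eqref{models} nevertheless have a great many singular solutions, and that this is a general phenomenon. By a \emph{slab} we mean a set $\{\xi\in\R^d\colon|\xi\cdot x|\leq K\}$ with $x\neq0$.

\begin{definition}[Confined polynomial]
We say that $P$ is \emph{confined} if for every $C>0$ the set $\Re Z_C$ is contained in a finite union of slabs.
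\end{definition}

Our first result says that for all other real polynomials, singular measures are dense in the strongest sense one could hope for.

\begin{theorem}\label{density}
Suppose $P$ is real and not confined. For every real Radon measure $\mu$ on $\R^d$ there are real Radon measures $\nu_n$, singular with respect to the Lebesgue measure, such that
\begin{equation*}
P(D)\nu_n=P(D)\mu,\qquad \nu_n\overset{*}{\rightharpoonup}\mu,\qquad |\nu_n|\overset{*}{\rightharpoonup}|\mu|.
\end{equation*}
In particular, \eqref{equation} has nonzero purely singular solutions.
\end{theorem}
\noindent
Here the convergence is against compactly supported continuous functions.

Our second result says that the singular part of a solution does not propagate. It is of interest already for the wave equation, whose singular supports are unions of light rays.

\begin{theorem}\label{local}
Suppose $P$ is real and not confined, and let $E\subset\R^d$ be a compact set of positive Lebesgue measure. Then \eqref{equation} has a real solution on $\R^d$ whose singular part is a probability measure supported in $E$.
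\end{theorem}

From these results we obtain a complete answer to our question for two classes of operators.

\begin{theorem}\label{plane}
Let $d=2$ and let $P$ be real. Every Radon measure which solves \eqref{equation} is absolutely continuous if and only if $P(D)$ is hypoelliptic.
\end{theorem}

Recall that $P$ is \emph{quasi-homogeneous} if there are $a_1,\ldots,a_d,m>0$ such that $P(\lambda^{a_1}\zeta_1,\ldots,\lambda^{a_d}\zeta_d)=\lambda^mP(\zeta)$ for all $\lambda>0$.

\begin{theorem}\label{quasi}
Let $P$ be real and quasi-homogeneous, in any number of variables. The following are equivalent:
\begin{enumerate}
\item every Radon measure which solves \eqref{equation} is absolutely continuous;
\item $P(D)$ is hypoelliptic;
\item $P$ has no zeros in $\R^d\setminus\{0\}$.
\end{enumerate}
\end{theorem}

Thus for these operators there is nothing in between: either all solutions are smooth, or some solution is not even a function. We do not decide whether the same is true of every confined real polynomial in three or more variables, nor do we compute the least dimension of a solution.

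Let us describe the idea of the proofs and its sources. To build a singular measure, one repeatedly adds oscillations where the density is already large. These oscillations must be localized, whereas a solution carries its energy along entire rays. The way out is that we need localization only in $L^1$. We superpose beams with random phases, arranged so that they are disjoint in a small ball and overlap heavily elsewhere. The energy outside the ball is then large, but the mass there is negligible.

This use of Kakeya sets is borrowed from C. Fefferman's work on the ball multiplier \cite{Fefferman}. The configuration is a Perron tree in a form close to that of \cite{Keich}, and has the effect of Falconer's sets with prescribed projections \cite{Falconer}. The passage from small oscillating solutions to singular measures follows the pattern of Aleksandrov's construction of inner functions in the ball \cite{Aleksandrov}. Most of the work lies in producing suitable beams for an arbitrary polynomial, whose zero set may be singular and may approach the real space only along a twisted curve. For this we use an anisotropic variant of H\"ormander's localizations at infinity \cite[Section 10.2]{Hormander}.

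The paper is arranged as follows. Subsection \ref{examples} contains examples, and Section \ref{preliminaries} collects three geometric lemmas. In Section \ref{normal} we bring a polynomial which is not confined to a normal form; this is the most technical part of the argument. In Section \ref{localized} we construct solutions localized in $L^1$. Theorems \ref{density} and \ref{local} are proved in Section \ref{singular}, and Theorems \ref{plane} and \ref{quasi} in Section \ref{characterization}.

\subsection{Examples}\label{examples}
The following examples illustrate the scope of the theorems and the role of their hypotheses.

\begin{example}
Suppose the zero set of $P$ contains the graph $\{(\omega(\xi),\xi)\colon\xi\in\R^n\}$ of a real polynomial $\omega$ of degree at least two. Every nonzero linear functional restricts to a nonconstant polynomial on this graph, and finitely many such polynomials can be made large simultaneously. Hence $P$ is not confined. Theorems \ref{density} and \ref{local} therefore apply to \eqref{models}, to the plate operator $\partial_t^2+\Delta^2$, and to the Zakharov--Kuznetsov operator $\partial_t+\partial_{x_1}\Delta$.
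\end{example}

\begin{example}
In at least two space dimensions, the light cone is not contained in finitely many hyperplanes. It follows that the wave and Klein--Gordon operators are not confined. In particular, there is a wave whose singular part is nonzero and lives in an arbitrarily small ball of space-time.
\end{example}

\begin{example}\label{airy}
A solution $\mu$ of the Airy equation does not charge any set of finite $\Haus^1$ measure, so its singular part has no flat or rectifiable piece. Indeed, let $\pi(t,x)=t$. For a test function $\varphi$, the derivative
\begin{equation*}
\partial_t\,\pi_\#(\varphi\mu)=\pi_\#\big((\partial_t\varphi+\partial_x^3\varphi)\mu\big)
\end{equation*}
is a measure, so $\pi_\#(\varphi\mu)$ is absolutely continuous. Hence $|\mu|(\pi^{-1}(N))=0$ for every null set $N\subset\R$. By \cite[Corollary 1.4 and Theorem 1.5]{ARDPHR}, the restriction of $\mu$ to a set of finite $\Haus^1$ measure is carried by a rectifiable set whose normals are characteristic for $\partial_x^3$. By the area formula, $\pi$ maps such a set to a null set.
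\end{example}

\begin{example}
Neither hypothesis of Theorem \ref{local} can be removed. The operator $\partial_1$ is real and confined, and the singular parts of its solutions are invariant under a line of translations. The Schr\"odinger operator $i\partial_t+\Delta$ is not confined, but it is not real. The wave front sets of its solutions lie in one half of the axis dual to $t$, so its measure solutions are absolutely continuous by \cite{Brummelhuis}. This also shows that $P$ must be real in Theorems \ref{plane} and \ref{quasi}.
\end{example}

\section{Preliminaries}\label{preliminaries}
We write $B_R$ for the open ball of radius $R$ about the origin and $|E|$ for the Lebesgue measure of $E$. A \emph{solution} is a solution of \eqref{equation} on all of $\R^d$.

A \emph{Puiseux function} is a function given for large $\tau$ by a convergent series $\sum_{k\leq k_0}g_k\tau^{k/q}$, where $q$ is a positive integer and $g_k\in\C$. Its order is the largest exponent which occurs, with $\ord0=-\infty$. These functions form a field closed under differentiation. We use two standard facts: a semialgebraic family of nonempty sets has a semialgebraic selection \cite[Chapter 6]{vdD}, and a semialgebraic function of one variable is a Puiseux function for large values of the variable \cite[Appendix A]{Hormander}.

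\begin{lem}\label{curve}
Suppose $P$ is not confined. In suitable orthonormal coordinates, there is a real curve $\gamma$ whose components are Puiseux functions of orders $m_1>\dots>m_d>0$ and such that $\dist(\gamma(\tau),P^{-1}(0))$ is bounded.
\end{lem}

\begin{proof}
Choose $C$ so that $\Re Z_C$ is not covered by finitely many slabs, and take an ultrafilter on this set which contains the complement of every slab. Along the ultrafilter, $|\xi\cdot x|\to\infty$ for each $x\neq0$. Define $e_k$ recursively as the limit of $\pi_k\xi/|\pi_k\xi|$, where $\pi_k$ is the orthogonal projection onto $\{e_1,\ldots,e_{k-1}\}^\perp$. In this basis $\xi_k\to+\infty$ and $\xi_{k+1}/\xi_k\to0$. Thus for every $\tau\geq1$ the set
\begin{equation*}
\{\xi\in\Re Z_C\colon\xi_d\geq\tau\ \text{ and }\ \xi_k\geq\tau\xi_{k+1}\text{ for }k<d\}
\end{equation*}
is nonempty. Let $\gamma(\tau)$ be a semialgebraic selection from these sets.
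\end{proof}

We next construct a moving frame along this curve. Put $v_0=\gamma$ and $m_0=0$.

\begin{lem}\label{frame}
There are real vector Puiseux functions $v_1,\ldots,v_d$ with $v_k(\tau)\to e_k$, and nonzero real constants $\kappa_0,\ldots,\kappa_{d-1}$, with the following property. If $\vartheta>0$, $\eps=O(\tau^{-\vartheta})$ and $\tau\to\infty$, then
\begin{equation*}
v_k((1+\eps)\tau)=v_k(\tau)+\sum_{l>k}\lambda_{kl}v_l(\tau),\qquad 0\leq k\leq d,
\end{equation*}
where
\begin{equation}\label{transport}
\lambda_{kl}=O(\tau^{m_l-m_k-(l-k)\vartheta}),\qquad\lambda_{k,k+1}=(\kappa_k+o(1))\,\eps\,\tau^{m_{k+1}-m_k}.
\end{equation}
\end{lem}

\begin{proof}
For $k=0,\ldots,d-1$, let $\rho_k$ be the $(k+1)$-st component of $v_k'$ and put $v_{k+1}=v_k'/\rho_k$. Differentiation lowers a nonzero order by exactly one. By induction, therefore, for $k\geq1$ the $l$-th component of $v_k$ is $0$ if $l<k$, is $1$ if $l=k$, and has order $m_l-m_k<0$ if $l>k$. In particular $v_k\to e_k$, $v_d'=0$, and $\rho_k\sim\kappa_k\tau^{m_{k+1}-m_k-1}$ with $\kappa_k\neq0$. Solving the triangular system $v_k'=\rho_kv_{k+1}$, we find that $\lambda_{kl}$ is the iterated integral of $\rho_k,\ldots,\rho_{l-1}$ between $\tau$ and $(1+\eps)\tau$. This gives \eqref{transport}.
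\end{proof}

The last lemma provides the Kakeya configuration.

\begin{lem}\label{kakeya}
Let $0<\delta<1/2$, $L>2$ and $\eps>0$. There exist $M>1/\eps$ strips
\begin{equation*}
T_l=\{(y_1,y_2)\colon y_1+s_ly_2\in I_l\},\qquad l=1,\ldots,M,
\end{equation*}
where $s_l\in\R$ and $I_l$ are open intervals of length $1/M$, such that
\begin{enumerate}
\item the strips are pairwise disjoint in the region $0\leq y_2\leq1-\delta$;
\item for each $y_2\in[-L,-\delta]\cup[1+\delta,L]$, the set $\{y_1\colon(y_1,y_2)\in\bigcup_lT_l\}$ has measure at most $\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N$ be large, $M=2^N$, and let $t_1<\dots<t_N$ be the arithmetic progression from $-1/\delta$ to $1$. Denote its step by $\Delta$. For $\iota\in\{0,1\}^N$ put
\begin{equation*}
g_\iota(y)=\frac1\delta\sum_{k=1}^N\iota_k2^{-k}(1-t_ky),\qquad T_\iota=\{|y_1-g_\iota(y_2)|<2^{-N-1}\}.
\end{equation*}
If $0\leq y\leq1-\delta$, the numbers $1-t_ky$ are nonincreasing in $k$ and at least $\delta$. If $\iota$ and $\iota'$ first differ at the index $k$, then
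\begin{equation*}
|g_\iota(y)-g_{\iota'}(y)|\geq\frac{1-t_ky}{\delta}\Big(2^{-k}-\sum_{i=k+1}^N2^{-i}\Big)\geq2^{-N}.
\end{equation*}
This proves (1).

If $y\in[-L,-\delta]\cup[1+\delta,L]$, then $-1/\delta\leq1/y\leq1-\delta/2$. Choose $k$ with $t_k\leq1/y<t_k+\Delta$. Then $(N-k)\Delta\geq\delta/2$, and $|1-t_iy|\leq L(i-k)\Delta$ for $i>k$. Once $\iota_1,\ldots,\iota_k$ are fixed, $g_\iota(y)$ therefore ranges in an interval of length $2^{1-k}L\Delta/\delta$. The measure in (2) is thus at most
\begin{equation*}
2^k\big(2^{1-k}L\Delta/\delta+2^{-N}\big)\leq2L\Delta/\delta+2^{-\delta/(2\Delta)},
\end{equation*}
which tends to zero as $N\to\infty$.
\end{proof}

\section{A Normal Form at Infinity}\label{normal}
We need beams which have a common profile and travel with arbitrary slopes $s$. Consider first the Airy case, where up to a constant factor $P(\zeta)=\zeta_1-\zeta_2^3$. Put $a_n=n^{1/4}(3n^2,1)$ and $\theta_n(s)=(\lambda^3,\lambda)$ with $\lambda=n-\frac s2n^{3/4}$. A direct computation shows that
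\begin{equation*}
-\frac1{3n^2}P\big(\theta_n(s)+t(a_n+se_2)+\sigma e_2\big)\longrightarrow\sigma.
\end{equation*}
The point is that the limit depends neither on $t$ nor on $s$. The next proposition is the general form of this computation.

\begin{st}\label{normalform}
Suppose $P$ is not confined. In suitable orthonormal coordinates, there exist numbers $A_n\to\infty$, $B_n\geq1$ and $r_n>0$, vectors $a_n,b_n\in\R^d$ with $a_n/A_n\to e_1$ and $b_n/B_n\to e_2$, and a polynomial $q(\sigma,\eta)$ on $\C\times\C^{d-2}$ with the following properties. For every $s\in\R$ there are points $\theta_n(s)\in\R^d$ such that
\begin{equation}\label{limit}
q_n(t,\sigma,\eta):=r_nP\big(\theta_n(s)+t(a_n+sb_n)+\sigma b_n+(0,0,\eta)\big)\longrightarrow q(\sigma,\eta)
\end{equation}
locally uniformly on $\C^d$. Moreover, one of two alternatives holds:
\begin{enumerate}
\item[(I)] $B_n=1$ for all $n$, and $q$ depends on $\sigma$;
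\item[(II)] $d\geq3$, and near some zero $(\sigma^0,\eta^0)$ of $q$ with $\sigma^0$ real, the zero set of $q$ is the graph $\eta_*=\rho(\sigma,\eta')$ of a holomorphic function with $\partial_\sigma\rho\neq0$. Here $\eta=(\eta',\eta_*)\in\C^{d-3}\times\C$.
\end{enumerate}
\end{st}

\begin{proof}
We use the curve and the frame of Lemmas \ref{curve} and \ref{frame}.

\emph{Step 1: a family of limits.} Put $c_k=1-2^{-k}$ for $k\geq0$. For $\alpha\geq0$ define
\begin{equation*}
\omega_k(\alpha)=\max(0,m_k-\alpha c_k),\qquad\Phi_\tau(\eta)=\gamma(\tau)+\sum_{k=1}^d\tau^{\omega_k(\alpha)}\eta_kv_k(\tau),\quad\eta\in\C^d.
\end{equation*}
We call an index $k\geq1$, and the variable $\eta_k$, \emph{slow} if $\omega_k(\alpha)=0$, \emph{fast} if $\omega_k(\alpha)>0$, and \emph{moving} if $m_k\geq\alpha c_k$. Since $m_k-\alpha c_k$ is strictly decreasing for $k\geq1$, all indices which precede a moving index are fast, and at most one index is both slow and moving.

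Write $P(\gamma(\tau)+\sum_k\eta_kv_k(\tau))=\sum_\beta P_\beta(\tau)\eta^\beta$. The coefficients $P_\beta$ are Puiseux functions. With $N(\alpha)=\max_\beta(\ord P_\beta+\beta\cdot\omega(\alpha))$, the limit
\begin{equation*}
Q_\alpha=\lim_{\tau\to\infty}\tau^{-N(\alpha)}P\circ\Phi_\tau
\end{equation*}
exists and is a nonzero polynomial. Its monomials are those $\eta^\beta$ for which the maximum is attained, and their coefficients are the leading coefficients of the $P_\beta$.

\emph{Step 2: the critical scale.} Let $\mathcal A$ be the set of $\alpha\geq0$ for which $Q_\alpha$ depends on a slow variable. For large $\alpha$ all variables are slow, and $P\circ\Phi_\tau$ has zeros in a fixed bounded set by Lemma \ref{curve}. Then $Q_\alpha$ has a zero, so it is nonconstant and $\alpha\in\mathcal A$. The set $\mathcal A$ is closed, because for each $k$ and $\beta$ the conditions $\omega_k(\alpha)=0$ and $\ord P_\beta+\beta\cdot\omega(\alpha)=N(\alpha)$ are closed. For small $\alpha$ there are no slow variables, since $m_d>0$. From now on we fix
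\begin{equation*}
\alpha=\min\mathcal A>0,\qquad Q=Q_\alpha,\qquad\omega_k=\omega_k(\alpha).
\end{equation*}

Let $S$ be an irreducible factor of $Q$ which depends on a slow variable. We claim that $S$ also depends on a moving variable, possibly the same one. Give the weight $c_k$ to each moving variable $\eta_k$ and the weight $0$ to the others. For $\alpha'<\alpha$ close to $\alpha$, the polynomial $Q_{\alpha'}$ is the part of $Q$ of highest weight, and this is the product of the corresponding parts of the factors of $Q$. If $S$ involved no moving variable, it would therefore divide $Q_{\alpha'}$. The variables which are not moving for $\alpha$ are slow for $\alpha'$, so we would have $\alpha'\in\mathcal A$, a contradiction.

\emph{Step 3: $Q$ does not depend on $\eta_1$.} Put $\omega_0=0$. We have $m_l-\omega_l\leq\alpha c_l$ for all $l$, with equality if $l$ is moving or $l=0$. Hence \eqref{transport} gives
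\begin{equation}\label{shear}
\tau^{\omega_k-\omega_l}\lambda_{kl}=O\big(\tau^{\alpha(c_l-c_k)-(l-k)\vartheta}\big),\qquad l>k,\quad k\text{ moving or }k=0.
\end{equation}
For the other $k$ we have $\omega_k=\omega_l=0$ and $\lambda_{kl}\to0$.

Fix $u\in\R$ and take $\vartheta=\alpha c_1$, $\eps=u\tau^{-\vartheta}$. As $c_{k+1}-c_k=2^{-k-1}$, the exponent in \eqref{shear} is negative unless $(k,l)=(0,1)$. The index $1$ is moving by Step 2, so $\tau^{-\omega_1}\lambda_{01}\to\kappa_0u$. Therefore
\begin{equation*}
\Phi_\tau^{-1}\circ\Phi_{(1+\eps)\tau}(\eta)\longrightarrow\eta+\kappa_0ue_1.
\end{equation*}
Both $\tau^{-N(\alpha)}P\circ\Phi_\tau$ and $\tau^{-N(\alpha)}P\circ\Phi_{(1+\eps)\tau}$ tend to $Q$. Thus $Q(\eta+\kappa_0ue_1)=Q(\eta)$ for every $u$, as claimed.

\emph{Step 4: the base point.} By Steps 2 and 3, $S$ depends on a moving variable $\eta_j$ with $j\geq2$ and on a slow variable $\eta_p$. If $j$ is slow, we take $p=j$. Write $Q=S^mS_1$, where $S$ does not divide $S_1$. Then $S$ does not divide $S_1\,\partial_pS\,\partial_jS$ either. The ideal generated by this product and $S$ therefore contains a nonzero polynomial independent of $\eta_p$.

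Choose real values $\eta_k^0$, $k\neq p$, at which neither that polynomial nor the leading coefficient of $S$ with respect to $\eta_p$ vanishes, and then choose $\eta^0_p\in\C$ so that $S(\eta^0)=0$. We obtain a point $\eta^0$, all of whose fast coordinates are real, such that
\begin{equation}\label{generic}
S(\eta^0)=0,\qquad S_1(\eta^0)\,\partial_pS(\eta^0)\,\partial_jS(\eta^0)\neq0.
\end{equation}

\emph{Step 5: the slopes.} Put $\vartheta=\frac34\alpha2^{-j}$, so that
\begin{equation}\label{theta}
\alpha(c_l-c_j)<(l-j)\vartheta\quad\text{for }l>j,\qquad\vartheta<\alpha(c_j-c_{j-1}).
\end{equation}
Define $r_n=n^{-N(\alpha)}$ and
\begin{equation*}
A_n=n^{m_{j-1}-\alpha c_j+\vartheta},\qquad B_n=n^{\omega_j},\qquad a_n=A_nv_{j-1}(n),\qquad b_n=B_nv_j(n).
\end{equation*}
The exponent of $A_n$ equals $\omega_j+m_{j-1}-m_j+\vartheta$, which is positive, and by \eqref{theta} it is smaller than $\omega_{j-1}$. Given $s\in\R$, define $\tau_n$ and $\theta_n(s)$ by
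\begin{equation*}
n=\Big(1-\frac{s\,n^{-\vartheta}}{\kappa_{j-1}}\Big)\tau_n,\qquad
\theta_n(s)=\gamma(\tau_n)+\sum_{k\text{ fast},\ k\neq j}\tau_n^{\omega_k}\eta_k^0v_k(\tau_n).
\end{equation*}
We use Lemma \ref{frame} to compute coordinates in the basis $(\tau_n^{\omega_l}v_l(\tau_n))_{l=1}^d$.
\begin{itemize}
\item The coordinates of $b_n$ tend to $e_j$, by \eqref{shear} and \eqref{theta}.
\item The coordinates of $a_n$ tend to $-se_j$. Indeed, those with $l<j-1$ vanish, and the $(j-1)$-st is $A_n\tau_n^{-\omega_{j-1}}\to0$. The $j$-th is $A_n\tau_n^{-\omega_j}\lambda_{j-1,j}\to-s$. For $l>j$, the $l$-th is $O(n^{\alpha(c_l-c_j)-(l-j)\vartheta})\to0$.
\item The coordinates of the fixed vector $e_k$ tend to $e_k$ if $k$ is slow and to $0$ if $k$ is fast, because $v_l\to e_l$ for all $l$.
\end{itemize}
In particular, the coordinates of $a_n+sb_n$ tend to zero. It follows that
\begin{equation*}
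r_nP\Big(\theta_n(s)+t(a_n+sb_n)+\sigma b_n+\sum_{k\neq j-1,j}\eta_ke_k\Big)
\end{equation*}
converges to the polynomial $q$ obtained from $Q$ by putting $\eta_j=\sigma$ and freezing the other fast variables at the values $\eta_k^0$. This limit does not involve $t$ or $s$.

If $j$ is slow, then $B_n=1$ and $q$ depends on $\sigma$ by \eqref{generic}. If $j$ is fast, then $p>j$ and $\eta^0_j$ is real, and by \eqref{generic} the implicit function theorem gives (II) with $\eta_*=\eta_p$. It remains to relabel the coordinates so that $j-1$ and $j$ come first and, in case (II), $p$ comes last.
\end{proof}

\section{Localized Solutions via Kakeya Sets}\label{localized}
In this section and the next, $P$ is real and not confined. For a real $f\in L^1(\R^d)$ which vanishes outside $B_R$, we put
\begin{equation*}
[f]_R:=\inf_u\|f-u\|_{L^1(B_R)}+\Big|\int f\Big|,
\end{equation*}
where the infimum is over real smooth solutions $u$. This is a seminorm, and $[f]_R\leq2\|f\|_{L^1}$. Our goal is

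\begin{st}\label{bump}
For all $0<r\leq R$ and $\eps>0$ there are a set $F\subset B_r$ of positive measure and a real function $w$ such that
\begin{equation*}
|w|\leq\one_F,\qquad\int w^2\geq\frac{|F|}4,\qquad[w]_R\leq\eps|F|.
\end{equation*}
\end{st}

Fix $R$ and the objects of Proposition \ref{normalform}. For large $n$, the functions
\begin{equation*}
y_1=x\cdot a_n,\qquad y_2=x\cdot b_n,\qquad z=(x_3,\ldots,x_d)
\end{equation*}
form a system of linear coordinates. Let $K=\{z\colon|z|\leq R\}$; for $d=2$ this is a point, to which we give measure one. Let $J=[-2R,2R]$ in case (I) and $J=\R$ in case (II). For large $n$ the region $\Omega=\{(y_1,y_2,z)\in\R\times J\times K\}$ contains $B_R$. Norms on $\Omega$ are taken with respect to $dy\,dz$.

We call a continuous integrable function $h$ on $J\times K$ a \emph{profile} if, for every $s\in\R$ and $\phi\in L^1(\R)$, there are smooth complex solutions $u_n$ such that
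\begin{equation}\label{beam}
\big\|u_n-e^{ix\cdot\theta_n(s)}\phi(y_1+sy_2)h(y_2,z)\big\|_{L^1(\Omega)}\longrightarrow0.
\end{equation}
Profiles form a linear space. The second term in \eqref{beam} has norm $\|\phi\|_{L^1}\|h\|_{L^1}$. By density, it is therefore enough to check \eqref{beam} for $\phi(y)=\int\chi(t)e^{ity}\,dt$ with $\chi\in C_c^\infty(\R)$.

\begin{lem}\label{profiles}
The functions $h(0,\cdot)$, where $h$ is a profile, are dense in $C(K)$.
\end{lem}

\begin{proof}
Note that the polynomials $q_n$ in \eqref{limit} converge together with all their derivatives.

\emph{Case} (I). The set of $\eta\in\C^{d-2}$ for which $q(\cdot,\eta)$ is nonconstant is dense. Fix such an $\eta$, a root $\sigma_0$ of $q(\cdot,\eta)$ of multiplicity $m$, and a small circle $\Gamma$ about $\sigma_0$ with no other root on or inside it. For large $n$ and $t$ near the support of $\chi$, put
\begin{equation*}
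H_n(t,y_2)=\frac1{2\pi im}\oint_\Gamma e^{i\sigma y_2}\,\frac{\partial_\sigma q_n}{q_n}(t,\sigma,\eta)\,d\sigma,
\end{equation*}
and define
\begin{equation*}
u_n=e^{ix\cdot\theta_n(s)+i\eta\cdot z}\int\chi(t)e^{it(y_1+sy_2)}H_n(t,y_2)\,dt.
\end{equation*}
By the residue theorem, $u_n$ is a superposition of exponentials $e^{ix\cdot\zeta}$ with $P(\zeta)=0$, so it is a solution. Moreover, $H_n\to e^{i\sigma_0y_2}$ with all derivatives in $t$, uniformly for $y_2\in J$. Put $h=e^{i\sigma_0y_2+i\eta\cdot z}$. Two integrations by parts in $t$ bound the difference in \eqref{beam} by $o(1)(1+|y_1+sy_2|)^{-2}$. Hence $h$ is a profile.

\emph{Case} (II). Choose a circle $\Gamma$ about $\eta_*^0$ and a neighborhood of $(\sigma^0,(\eta^0)')$ on which $\rho(\sigma,\eta')$ lies inside $\Gamma$ and is the only zero of $q(\sigma,\eta',\cdot)$ on or inside $\Gamma$. Its multiplicity $m$ is then constant. Fix a complex $\eta'$ close to $(\eta^0)'$ and a function $\psi\in C_c^\infty(\R)$ supported close to $\sigma^0$. With $z=(z',z_*)$, put
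\begin{align*}
H_n(t,\sigma,z_*)&=\frac1{2\pi im}\oint_\Gamma e^{i\eta_*z_*}\,\frac{\partial_{\eta_*}q_n}{q_n}(t,\sigma,\eta',\eta_*)\,d\eta_*,\\
u_n&=e^{ix\cdot\theta_n(s)+i\eta'\cdot z'}\iint\chi(t)\psi(\sigma)e^{it(y_1+sy_2)+i\sigma y_2}H_n(t,\sigma,z_*)\,dt\,d\sigma,\\
h&=\int\psi(\sigma)e^{i\sigma y_2+i\eta'\cdot z'+i\rho(\sigma,\eta')z_*}\,d\sigma.
\end{align*}
Again $u_n$ is a solution, and $H_n\to e^{i\rho(\sigma,\eta')z_*}$ with all derivatives in $(t,\sigma)$, uniformly for $z\in K$. Integrating by parts in $t$ and $\sigma$, we see that $h$ is integrable and that the difference in \eqref{beam} is bounded by $o(1)(1+|y_1+sy_2|)^{-2}(1+|y_2|)^{-2}$. Hence $h$ is a profile.

Finally, let $\lambda$ be a complex measure on $K$ which annihilates all the functions $h(0,\cdot)$, and consider the entire function $\Lambda(\eta)=\int e^{i\eta\cdot z}\,d\lambda(z)$. In case (I) it vanishes on a dense set. In case (II), since $\psi$ is arbitrary, $\Lambda(\eta',\rho(\sigma,\eta'))=0$ for real $\sigma$ near $\sigma^0$, and hence for complex $\sigma$ near $\sigma^0$. As $\partial_\sigma\rho\neq0$, the function $\Lambda$ vanishes on an open set. In both cases $\lambda=0$, and the Hahn--Banach theorem completes the proof.
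\end{proof}

\begin{proof}[Proof of Proposition \ref{bump}]
We may assume that $\delta:=\eps/100<1/2$. Let $K_0=\{z\colon|z|\leq r/2\}$. By Lemma \ref{profiles} and continuity, there are a profile $h$ and $0<\ell\leq r/4$ such that
\begin{equation}\label{close}
\int_K|h(y_2,z)-\one_{K_0}(z)|\,dz\leq\delta|K_0|\qquad\text{for }|y_2|\leq2\ell.
\end{equation}
The function $H(y_2)=\int_K|h(y_2,z)|\,dz$ is integrable on $J$. Put $\mathfrak e=\delta\ell|K_0|$, and choose $L>2$ and $0<\eps'<\delta^2$ so that
\begin{equation}\label{tails}
\int_{J\cap\{|y_2|>L\ell\}}H\leq\mathfrak e,\qquad\sqrt{\eps'}\int_JH\leq\mathfrak e.
\end{equation}
Apply Lemma \ref{kakeya} with the parameters $\delta,L,\eps'$, and dilate the strips by the factor $\ell$ in the variable $y_2$. We keep the notation $T_l$, $s_l$, $I_l$ for the dilated strips. Let
\begin{equation*}
F_l=\big(T_l\cap\{0\leq y_2\leq(1-\delta)\ell\}\big)\times K_0,\qquad F=\bigcup_{l=1}^MF_l.
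\end{equation*}
The sets $F_l$ are disjoint and have equal measures, and $|F|=(1-\delta)\ell|K_0|$ with respect to $dy\,dz$.

Take independent random variables $Y_l$, uniformly distributed on the unit circle, and define
\begin{equation*}
V=\sum_lY_le^{ix\cdot\theta_n(s_l)}\one_{T_l}(y)h(y_2,z),\qquad W=\sum_lY_le^{ix\cdot\theta_n(s_l)}\one_{F_l}.
\end{equation*}
We estimate $\E\|V-W\|_{L^1(\Omega)}$ by splitting the range of $y_2$ into four parts. Recall that $\int\sum_l\one_{T_l}\,dy_1=1$ for every $y_2$.
\begin{itemize}
\item The interval $[0,(1-\delta)\ell]$ contributes at most $\mathfrak e$, by \eqref{close}.
\item On $[-\delta\ell,0)\cup((1-\delta)\ell,(1+\delta)\ell]$ we have $H\leq2|K_0|$, so this set contributes at most $6\mathfrak e$.
\item The region $|y_2|>L\ell$ contributes at most $\mathfrak e$, by \eqref{tails}.
\item For the remaining $y_2$, we have $W=0$ and $\E|V|\leq|h|\,(\sum_l\one_{T_l})^{1/2}$. By Lemma \ref{kakeya}(2) and the Cauchy--Schwarz inequality, the integral of the last factor in $y_1$ is at most $\sqrt{\eps'}$. By \eqref{tails}, the contribution is at most $\mathfrak e$.
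\end{itemize}
These bounds do not depend on $n$. Now apply \eqref{beam} with $s=s_l$ and $\phi=\one_{I_l}$. For large $n$ we obtain smooth solutions $u_l$ such that $U=\sum_lY_lu_l$ satisfies $\|U-V\|_{L^1(\Omega)}\leq\mathfrak e$ for all values of the $Y_l$. Hence
\begin{equation}\label{error}
\E\|U-W\|_{L^1(\Omega)}\leq10\mathfrak e\leq20\delta|F|.
\end{equation}
The linear map $x\mapsto(y_1/A_n,y_2/B_n,z)$ tends to the identity. On $F$ the coordinate $y_1$ is bounded independently of $n$, while $|y_2|\leq r/4$ and $|z|\leq r/2$. Thus, for large $n$, the set $F$ lies in $B_r$ in the original coordinates. We fix such an $n$ and return to the measure $dx$, which multiplies both sides of \eqref{error} by the same constant.

Put $w=\Re W$, so that $|w|\leq\one_F$. Since $P$ is real, $\Re U$ is a solution. Moreover,
\begin{equation*}
\E\int w^2=\frac{|F|}2,\qquad\E\Big|\int w\Big|\leq\Big(\sum_l|F_l|^2\Big)^{1/2}=\frac{|F|}{\sqrt M}\leq\delta|F|.
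\end{equation*}
Together with \eqref{error}, this gives $\E[w]_R\leq21\delta|F|$. For some choice of the $Y_l$ we therefore have
\begin{equation*}
\int w^2-\frac{[w]_R}{100\delta}\geq\frac{|F|}4.
\end{equation*}
As $\int w^2\leq|F|$, both required inequalities follow.
\end{proof}

\section{Singular Measures}\label{singular}
We first move the functions of Proposition \ref{bump} into an arbitrary set of positive measure.

\begin{lem}\label{measurable}
Let $E\subset B_R$ have positive measure and let $\eps>0$. There is a real function $w$ such that
\begin{equation*}
|w|\leq\one_E,\qquad\int w^2\geq\tfrac18\|w\|_{L^1}>0,\qquad[w]_R\leq\eps\|w\|_{L^1}.
\end{equation*}
\end{lem}

\begin{proof}
Let $\delta=\min(1/8,\eps/24)$. At a density point $x_0$ of $E$, choose $r$ so that $B(x_0,2r)\subset B_R$ and $|B(x_0,2r)\setminus E|\leq\delta|B_r|$. Proposition \ref{bump} with the parameters $r,2R,\delta$ gives a set $F\subset B_r$ and a function $w_0$. Averaging over $v\in B(x_0,r)$, we find $v$ such that $|(F+v)\setminus E|\leq\delta|F|$. Put $w=w_0(\cdot-v)\one_E$. Then
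\begin{equation*}
|F|\geq\|w\|_{L^1}\geq\int w^2\geq\Big(\frac14-\delta\Big)|F|\geq\frac{|F|}8.
\end{equation*}
Since translates of solutions are solutions,
\begin{equation*}
[w]_R\leq[w_0]_{2R}+2\delta|F|\leq3\delta|F|\leq\eps\|w\|_{L^1}.\qedhere
\end{equation*}
\end{proof}

Next we concentrate a given density on a small set. We use Ekeland's principle \cite{Ekeland}: if $\Psi\geq0$ is continuous on a complete metric space, $g_0$ is a point of this space and $\lambda>0$, then there is a point $g$ such that $\Psi(g)\leq\Psi(g_0)$ and $\Psi(g')\geq\Psi(g)-\lambda\dist(g,g')$ for all $g'$.

\begin{lem}\label{concentration}
Let $f\geq0$ be integrable and vanish outside $B_R$, and let $\eps>0$. There are a compact set $E'\subset\{f>0\}$ with $|E'|<\eps$ and an integrable $g\geq0$, vanishing outside $E'$, such that $[g-f]_R<\eps$.
\end{lem}

\begin{proof}
Approximating $f$ from below by simple functions, we reduce to the case $f=\one_E$. By inner regularity, it is enough to find a measurable set $E'$. Fix $m>2$ and $0<\delta<1$. On the closed subset $\{0\leq g\leq m\one_E\}$ of $L^1$, consider
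\begin{equation*}
\Psi(g)=\int g(m-g)+\frac m\delta\,[g-\one_E]_R.
\end{equation*}
Let $g$ be given by Ekeland's principle with $g_0=\one_E$ and $\lambda=\delta/10$. As $\Psi(g)\leq\Psi(\one_E)\leq m|E|$, we have $[g-\one_E]_R\leq\delta|E|$. In particular $\int g\leq2|E|$.

We claim that the set $\{\delta\leq g\leq m-\delta\}$ is null. Otherwise, apply Lemma \ref{measurable} to this set with a small parameter $\eps'$. Both functions $g\pm\delta w$ are admissible, and therefore
\begin{align*}
-\frac{\delta^2}{10}\|w\|_{L^1}&\leq\frac{\Psi(g+\delta w)+\Psi(g-\delta w)}2-\Psi(g)\\
&\leq-\delta^2\int w^2+m[w]_R\leq\Big(m\eps'-\frac{\delta^2}8\Big)\|w\|_{L^1}.
\end{align*}
For small $\eps'$ this is impossible, which proves the claim.

Let $E'=\{g>m-\delta\}$. Then $|E'|\leq2|E|/(m-1)$. Since $g<\delta$ almost everywhere outside $E'$, we also have $[g\one_{E'}-\one_E]_R\leq3\delta|E|$. It remains to take $m$ large and $\delta$ small.
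\end{proof}

Iteration of the preceding lemma produces a singular measure.

\begin{st}\label{singularization}
Let $f\geq0$ be integrable and vanish outside a compact set $E$, and let $R,\eps>0$. There are a measure $\nu\geq0$, supported in a compact null subset of $E$, and a real $h\in L^1_{\rm loc}(\R^d)$ such that
\begin{equation*}
P(D)(\nu+h-f)=0,\qquad\|h\|_{L^1(B_R)}\leq\eps,\qquad\Big|\nu(E)-\int f\Big|\leq\eps.
\end{equation*}
\end{st}

\begin{proof}
We may enlarge $R$ so that $E\subset B_R$. Put $f_0=f$ and $E_0=E$. Lemma \ref{concentration} gives, recursively, compact sets $E_k\subset E_{k-1}$ and functions $f_k\geq0$ vanishing outside $E_k$, such that
\begin{equation*}
|E_k|<\eps2^{-k},\qquad[f_k-f_{k-1}]_{R+k}<\eps2^{-k}.
\end{equation*}
Thus there are real functions $h_k\in L^1_{\rm loc}(\R^d)$ with $\|h_k\|_{L^1(B_{R+k})}<\eps2^{-k}$ for which $f_k-f_{k-1}+h_k$ is a solution. The series $h=\sum_kh_k$ converges in $L^1_{\rm loc}(\R^d)$, and $\|h\|_{L^1(B_R)}\leq\eps$.

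The integrals $\int f_k$ stay within $\eps$ of $\int f$. A subsequence of $f_k\,dx$ therefore converges weakly-star to a measure $\nu\geq0$ supported in the null set $\bigcap_kE_k$. No mass is lost in the limit, because all supports lie in $E$. Finally, $f_k+\sum_{i\leq k}h_i-f$ is a solution for every $k$, and hence so is $\nu+h-f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Apply Proposition \ref{singularization} to $f=\one_E$ with $\eps<|E|$. Then $\nu(E)>0$, and $(\nu+h-f)/\nu(E)$ is the required solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
For a finite measure $\lambda$, let $\|\lambda\|_*$ be the supremum of $|\int\varphi\,d\lambda|$ over $1$-Lipschitz functions with $|\varphi|\leq1$.

\emph{Step 1.} Let $g\in L^1(\R^d)$ be real with bounded support, and let $R,\eps>0$. We claim that there are a finite real singular measure $\nu$ and a real $h\in L^1_{\rm loc}(\R^d)$ such that
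\begin{equation}\label{onestep}
P(D)(\nu+h-g)=0,\qquad\|h\|_{L^1(B_R)}+\|\nu-g\|_*+\big\||\nu|-|g|\big\|_*\leq\eps.
\end{equation}
Choose disjoint compact sets $E_1,\ldots,E_N$ of diameter at most $\delta$, such that $g=\varsigma_i|g|$ on $E_i$ with $\varsigma_i\in\{\pm1\}$, and such that the function $g_0=g\one_{\R^d\setminus\bigcup_iE_i}$ has $\|g_0\|_{L^1}\leq\delta$. Apply Proposition \ref{singularization} to each $|g|\one_{E_i}$ with tolerance $\delta/N$, obtaining $\nu_i$ and $h_i$. Put
\begin{equation*}
\nu=\sum_i\varsigma_i\nu_i,\qquad h=g_0+\sum_i\varsigma_ih_i.
\end{equation*}
Then $|\nu|=\sum_i\nu_i$ and $\|\nu_i-|g|\one_{E_i}\|_*\leq\delta/N+\delta\int_{E_i}|g|$. Thus \eqref{onestep} holds for small $\delta$.

\emph{Step 2.} Suppose $\mu=f\,dx$. We remove the error $h$ by iteration. Fix $n\geq1$ and put $g^0=f$. For $k\geq1$, apply Step 1 to $g^{k-1}\one_{B_{n+k}}$ with $R=n+k$ and $\eps=2^{-n-k}$. Call the results $\nu^k$ and $h^k$, and put $g^k=g^{k-1}\one_{\R^d\setminus B_{n+k}}+h^k$. Then
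\begin{equation}\label{iteration}
P(D)\Big(\sum_{i\leq k}\nu^i+g^k-f\Big)=0,\qquad\|g^k\|_{L^1(B_{n+k})}\leq2^{-n-k}.
\end{equation}
For $k\geq2$, test the last term of \eqref{onestep} against a $1$-Lipschitz cutoff which equals one on $B_{n+k-2}$ and vanishes outside $B_{n+k-1}$. This gives
\begin{equation*}
|\nu^k|(B_{n+k-2})\leq\|g^{k-1}\|_{L^1(B_{n+k-1})}+2^{-n-k}\leq3\cdot2^{-n-k}.
\end{equation*}
The series $\nu_n:=\sum_k\nu^k$ therefore converges in total variation on bounded sets, and its sum is singular. Letting $k\to\infty$ in \eqref{iteration}, we get $P(D)\nu_n=P(D)f$. Moreover, $|\nu_n-\nu^1|(B_n)\leq3\cdot2^{-n-1}$, while $\nu^1$ satisfies \eqref{onestep} with $g=f\one_{B_{n+1}}$ and $\eps=2^{-n-1}$. Hence $\nu_n\overset{*}{\rightharpoonup}f$ and $|\nu_n|\overset{*}{\rightharpoonup}|f|$.

\emph{Step 3.} For a general $\mu=f\,dx+\mu^s$, use the singular measures $\nu_n+\mu^s$, with $\nu_n$ as in Step 2. They converge weakly-star to $\mu$. Their total variations are bounded above by $|\nu_n|+|\mu^s|$, which tends to $|\mu|$. By lower semicontinuity, the total variations converge to $|\mu|$ as well.

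For the last assertion of the theorem, take $\mu=\Re e^{ix\cdot\zeta}\,dx$, where $\zeta$ is a zero of $P$.
\end{proof}

\section{The Characterizations of Hypoellipticity}\label{characterization}
We begin with the planar case, where confinement forces the existence of a flat solution up to a locally bounded correction.

\begin{proof}[Proof of Theorem \ref{plane}]
If $P(D)$ is hypoelliptic, all solutions are smooth. If $P$ is not confined, Theorem \ref{local} gives a solution with nonzero singular part. Suppose then that $P$ is confined and that some $Z_C$ is unbounded. After a rotation, there is a sequence of zeros of $P$ along which $|\zeta_1|\to\infty$ and $\zeta_2$ converges to some $\eta_0\in\C$.

Let $q(\zeta_2)\not\equiv0$ be the leading coefficient of $P$ with respect to $\zeta_1$. Dividing $P$ by the leading power of $\zeta_1$ and passing to the limit, we see that $q(\eta_0)=0$. Let $m$ be the multiplicity of this root, and let $\Gamma$ be a small circle about it. For $T$ large and $|t|\geq T$, the function
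\begin{equation*}
H(t,x_2)=\frac1{2\pi im}\oint_\Gamma e^{i\eta x_2}\,\frac{\partial_2P}{P}(t,\eta)\,d\eta
\end{equation*}
is holomorphic in $1/t$, including at $1/t=0$. Thus
\begin{equation*}
H(t,x_2)=e^{i\eta_0x_2}+H_1(x_2)t^{-1}+O(t^{-2})
\end{equation*}
locally uniformly in $x_2$, with $H_1$ continuous. By the residue theorem, $e^{itx_1}H(t,x_2)$ is a solution for each such $t$. Hence so is the distribution
\begin{equation*}
\mu=\frac1{2\pi}\int_{|t|>T}e^{itx_1}H(t,x_2)\,dt.
\end{equation*}
The function $\int_{|t|>T}e^{itx_1}t^{-1}\,dt$ is bounded. Consequently $\mu$ is the sum of the measure $\delta_0(x_1)\otimes e^{i\eta_0x_2}\,dx_2$ and a locally bounded function, and $\Re\mu$ is a real solution with nonzero singular part.
\end{proof}

We finish with the quasi-homogeneous case.

\begin{proof}[Proof of Theorem \ref{quasi}]
Write $\lambda^A\zeta=(\lambda^{a_1}\zeta_1,\ldots,\lambda^{a_d}\zeta_d)$. It is clear that (2) implies (1).

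Suppose that (2) fails, and take a sequence $\zeta_n\in Z_C$ tending to infinity. Write $\zeta_n=\lambda_n^A\xi_n$ with $|\xi_n|=1$. Then $\lambda_n\to\infty$, so $\Im\xi_n\to0$, and every limit point of $\xi_n$ is a nonzero real zero of $P$. Thus (3) implies (2).

Finally, suppose that $P(\xi)=0$ for some $\xi\in\R^d\setminus\{0\}$. Grouping equal exponents, write
\begin{equation*}
\lambda^A\xi=\sum_{i=1}^k\lambda^{\alpha_i}\xi^{(i)},
\end{equation*}
where the $\alpha_i>0$ are distinct and the $\xi^{(i)}$ are nonzero and mutually orthogonal. Let $\Pi$ be the span of these vectors and let $P_\Pi$ be the restriction of $P$ to the complexification of $\Pi$. The polynomial $P_\Pi$ is real and vanishes on the curve $\lambda^A\xi$. Every nonzero linear functional on $\Pi$ tends to infinity in modulus along this curve. Hence either $P_\Pi\equiv0$ or $P_\Pi$ is not confined.

In both cases there is a nonzero singular measure $\nu$ on $\Pi$ with $P_\Pi(D)\nu=0$: a Dirac mass in the first case, and a measure given by Theorem \ref{density} in the second. The product of $\nu$ with the Lebesgue measure on $\Pi^\perp$ is a nonzero singular solution of \eqref{equation}. Thus (1) implies (3).
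\end{proof}

\end{document}
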